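# Non-standard Lagrangian equations in several degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reciprocal and logarithmic Lagrangians of one-dimensional Liénard equations are deformations $\Phi(\dot x+f(x))$ of free-particle Lagrangians. We determine, in any number of degrees of freedom, which such deformations give Liénard systems. We assume either that the damping is irreducible, or that $\Phi$ has a definite Hessian and the Jacobian matrices of $f$ are completely reducible. For irreducible damping in dimension at least two, a non-quadratic $\Phi$ must be a power or the logarithm of the determinant of a simple Jordan algebra, and $f$ must be a Riccati vector field. For generic $f$ the resulting system has no alternative Lagrangian, even a time-dependent one. Factorization reduces the matrix modified Emden equations to those of an expanding gas cloud. The modified Emden equation that follows from the reciprocal Lagrangian is integrable only in one dimension.

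## 1. Introduction

A mechanical system with coordinates $x=(x_1,\dots,x_n)$ is Lagrangian if its equations of motion are equivalent to

$$\frac{d}{dt}\frac{\partial L}{\partial\dot x_i}-\frac{\partial L}{\partial x_i}=0. \tag{1}$$

Finding $L$ from the equations is the inverse problem of the calculus of variations. For $n=1$ it always has many local solutions, whereas for $n\ge2$ it usually has none [1]. We call $L$ standard if it is quadratic in the velocities.

Cariñena, Rañada and Santander [2] described some nonlinear equations by a non-standard, reciprocal Lagrangian. Musielak [3], and Cieśliński and Nikiciuk [4], found further classes. Saha and Talukdar [5] traced the reciprocal Lagrangian to the free particle. They replaced $\dot x$ by $\dot x+f(x)$ in the free Lagrangians $1/\dot x$ and $\ln\dot x$ and obtained, respectively,

$$\ddot x+\tfrac32f'\dot x+\tfrac12ff'=0,\qquad \ddot x+2f'\dot x+ff'=0. \tag{2}$$

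For $f=x^2$ these are modified Emden equations. Other Lagrangians for Liénard equations have been built from Jacobi last multipliers and nonlocal transformations [6]. Demina [7] classified the polynomial Liénard equations that have a multiplier of Darboux type and are non-resonant at infinity. More recent work is found in [8]. These results concern single equations or uncoupled sums of them. We know of no classification of the coupled systems to which the construction of [5] leads.

Our aim is to supply one. Every function $\Phi(\dot x)$ with invertible Hessian is a Lagrangian of the free particle. We ask when

$$L=\Phi(\dot x+f(x)) \tag{3}$$

leads to a Liénard system

$$\ddot x+F(x)\dot x+G(x)=0, \tag{4}$$

where $F$ is an $n\times n$ damping matrix. This always happens if $\Phi$ is quadratic. We find all the other cases under either of two hypotheses.

**(A)** The matrices $F(x)$, or else the Jacobian matrices $Df(x)$, have no common invariant subspace in $\mathbb C^n$ other than $0$ and $\mathbb C^n$.

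**(B)** $L$ is real, the Hessian of $\Phi$ is definite, and every common invariant subspace of the matrices $Df(x)$ has an invariant complement.

Hypothesis (A) is automatic for $n=1$. The condition on $f$ in (B) holds for every gradient field.

Section 2 derives the classification. In section 3 we write out the Lagrangians and their equations of motion, and show that the irreducible ones are generically unique. Section 4 treats the solutions of the modified Emden systems, and section 5 contains some closing remarks. Throughout, functions are analytic, statements are local near a generic point, and real data are complexified when necessary.

## 2. Non-standard Lagrangians

Let $E$ be the configuration space. Put $v=\dot x+f(x)$ and $p=\nabla\Phi(v)\in E^*$, and let $\Psi(p)=\langle p,v\rangle-\Phi(v)$ be the Legendre transform. Then $v=\nabla\Psi(p)$, and

$$H=\Psi(p)-\langle p,f(x)\rangle,\qquad \dot p=A^Tp,\qquad A=Df(x). \tag{5}$$

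Adding $\langle p,v_0\rangle+\mathrm{const}$ to $\Psi$ and $v_0$ to $f$ changes $L$ only by a constant. We call this operation, and any linear change of coordinates, a trivial change.

We have $\ddot x=\dot v-A\dot x$ and $\dot v=\Psi''(p)A^Tp$. Hence (4) holds exactly when, for each $x$, there are a matrix $B$ and a vector $c$ such that

$$\Psi''(p)A^Tp=B\nabla\Psi(p)+c\quad\text{for all }p. \tag{6}$$

In that case $F=A-B$. In terms of the operator $D_A=\langle A^Tp,\nabla\rangle$, equation (6) reads

$$\nabla(D_A\Psi)=N\nabla\Psi+c,\qquad N=A+B. \tag{7}$$

The Hessian of $D_A\Psi$ is symmetric, so $N^T$ belongs to

$$Z=\{M\in\operatorname{End}E^*:\ \Psi''(M\xi,\eta)=\Psi''(\xi,M\eta)\text{ for all }p,\xi,\eta\}.$$

This is the centre of $\Psi$ in the sense of Harrison, whose arguments for commutativity and splitting we adapt [9]. We also need the kernel $\mathcal K=\{\xi:\Psi'''(\xi,\cdot,\cdot)\equiv0\}$.

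Assume that $\Psi$ is not quadratic, so that $\mathcal K\ne E^*$. We first reduce the problem to the case in which $Z$ consists of scalars.

*Reduction under (A).* Write $\alpha=A^T$ and $\beta=B^T$. Differentiating (6) once and twice gives

$$\Psi'''(\alpha p,\xi,\eta)+\Psi''(\alpha\xi,\eta)=\Psi''(\xi,\beta\eta), \tag{8a}$$

$$\Psi''''(\alpha p,\xi,\eta,\zeta)+\Psi'''(\alpha\zeta,\xi,\eta)+\Psi'''(\alpha\xi,\eta,\zeta)=\Psi'''(\xi,\beta\eta,\zeta). \tag{8b}$$

Taking $\xi\in\mathcal K$ in (8b), and then $\eta\in\mathcal K$, shows that $\alpha$ and $\beta$ preserve $\mathcal K$. Thus $\mathcal K=0$ by (A).

An element of $Z$ can be moved freely between the arguments of $\Psi'''$. For $M_1,M_2\in Z$ this gives

$$\Psi'''(M_1M_2\xi,\eta,\zeta)=\Psi'''(\xi,M_1\eta,M_2\zeta)=\Psi'''(M_2M_1\xi,\eta,\zeta).$$

So the elements of $Z$ commute, and $Z$ is therefore an algebra. For $M\in Z$, compare (8a) at $(M\xi,\eta)$ and at $(\xi,M\eta)$. The result is

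$$\Psi''([M,\alpha]\xi,\eta)=\Psi''(\xi,[\beta,M]\eta).$$

Since $\alpha+\beta\in Z$, the two commutators are equal. Their common value $Y$ thus lies in $Z$. It commutes with $M$, so $\operatorname{Tr}Y^j=\operatorname{Tr}([M,\alpha]Y^{j-1})=0$ for all $j\ge1$, and $Y$ is nilpotent.

It follows that the common kernel of the nilpotent elements of $Z$, which is nonzero, is preserved by all $\alpha$ and $\beta$. By (A), $Z$ has no nonzero nilpotent element. Hence $Y=0$, and Schur's lemma shows that $Z$ consists of scalars.

*Reduction under (B).* Suppose that $Z$ contains a non-scalar $M$. If $\mathcal K\neq0$, its orthogonal complement with respect to $\Psi''(p)$ does not depend on $p$. If $\mathcal K=0$, we use instead the eigenspaces of the self-adjoint operator $M$, which are orthogonal for every $p$. Either way we obtain a proper splitting $\Psi=\Psi_1(p_1)+\Psi_2(p_2)$ in which the kernel of $\Psi_1'''$ is zero.

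Differentiate the first block of (6) in $p_2$, and the second in $p_1$:

$$\Psi_1''\alpha_{12}=B_{12}\Psi_2'',\qquad \Psi_2''\alpha_{21}=B_{21}\Psi_1''.$$

So $\Psi_1''\alpha_{12}$ and $B_{21}\Psi_1''$ do not depend on $p_1$. This forces $\alpha_{12}=0$ and $B_{21}=0$, and then $\alpha_{21}=0$. Therefore $f$ splits too, and $L$ is a sum of two independent Lagrangians satisfying (B). By repeating the argument we reach summands that are standard or have scalar $Z$.

From now on $Z$ is scalar. Then $N=\nu\cdot1$, and (7) integrates to

$$D_A\Psi=\nu\Psi+\langle p,c\rangle+\mu. \tag{9}$$

Conversely, (9) always implies (6), and the equation of motion is

$$\dot v=(\nu-A)v+c. \tag{10}$$

Let $W$ be the span of $\Psi$ and the affine functions of $p$. Since $[D_A,D_{A'}]=D_{[A,A']}$, equation (9) says that the Lie algebra $\mathfrak a$ generated by all the matrices $Df(x)$ acts on $W$.

*Algebraic tools.* Let $J$ be a simple complex Jordan algebra with unit $e$. It has a determinant $\Delta$, which is an irreducible form whose degree $r$ is the rank of $J$. We identify $J$ with $J^*$ by $\langle x,y\rangle=\operatorname{tr}(xy)$ and put $\{x,y,z\}=x(yz)+z(yx)-y(xz)$.

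The operators $\{x,y,\cdot\}$ span the structure algebra $\mathfrak{str}(J)$, which is closed under transposition. For $T\in\mathfrak{str}(J)$ put $\chi(T)=r\operatorname{Tr}T/\dim J$. The following identities are standard [10]:

$$\nabla\Delta(x)=\Delta(x)x^{-1},\quad \langle x^{-1},Tx\rangle=\chi(T),\quad \chi(\{x,y,\cdot\})=\langle x,y\rangle,\quad \{x,x^{-1},z\}=z, \tag{11a}$$

$$T\{x,y,z\}=\{Tx,y,z\}-\{x,T^Ty,z\}+\{x,y,Tz\}. \tag{11b}$$

By a Riccati field on $J$ we mean

$$f(x)=a+Tx+\{x,b,x\},\qquad a,b\in J,\quad T\in\mathfrak{str}(J). \tag{12}$$

For a Lie algebra $\mathfrak h\subset\mathfrak{gl}(V)$, the prolongation $\mathfrak h^{(1)}$ consists of the symmetric bilinear maps $S:V\times V\to V$ with $S(u,\cdot)\in\mathfrak h$ for all $u$. We use three classical results.

1. (Cartan, Kobayashi–Nagano [11].) Let $\mathfrak h$ be irreducible, with $\dim V\ge2$ and $\mathfrak h^{(1)}\ne0$. Then either $\mathfrak h$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$, possibly with the scalars added, or the vector fields whose Jacobians lie in $\mathfrak h$ form a simple graded Lie algebra $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1=V\oplus\mathfrak h\oplus\mathfrak h^{(1)}$. In the second case $\mathfrak h$ is the sum of the scalars and a semisimple algebra, and the Killing form identifies $\mathfrak g_1$ with $V^*$.

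2. (Vinberg [12].) In the second case, the group generated by $\mathfrak g_0$ has a dense open orbit in $\mathfrak g_1$.

3. (Tits–Kantor–Koecher [13].) If, moreover, $[u,w]$ is a nonzero scalar operator for some $u\in\mathfrak g_{-1}$ and $w\in\mathfrak g_1$, then $V$ is a simple Jordan algebra, $\mathfrak h=\mathfrak{str}(V)$, and $\mathfrak g$ consists of the fields (12).

*Determination of $f$.* The matrices $Df(x)$ are completely reducible under either hypothesis. For (A) this uses $F=2A-\nu$. So $E=E_0\oplus E_1\oplus\dots\oplus E_m$ and $f=(f_0(x_0),\dots,f_m(x_m))$. Here $f_0$ collects the affine blocks. For $i\ge1$ the field $f_i$ is not affine, and its Jacobians generate an irreducible Lie algebra $\mathfrak a_i$.

The intersection $\mathfrak k_i=\mathfrak a\cap\mathfrak{gl}(E_i)$ is an ideal of $\mathfrak a_i$. Varying $x_i$ alone shows that $D^2f_i(x_i)\in\mathfrak k_i^{(1)}$, so $\mathfrak k_i^{(1)}\ne0$. If $\dim E_i=1$, then $\mathfrak k_i=\mathbb C$, and we regard $E_i$ as the Jordan algebra $\mathbb C$ with $\Delta(p)=p$.

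Now let $\dim E_i\ge2$ and apply result 1 to $\mathfrak a_i$. The scalars have zero prolongation, so in the first case $\mathfrak k_i$ contains $\mathfrak{sl}$ or $\mathfrak{sp}$. In the second case $\mathfrak k_i^{(1)}$ is a nonzero submodule of the irreducible module $\mathfrak g_1$, and hence equals it. Then $\mathfrak k_i\supset[\mathfrak g_{-1},\mathfrak g_1]=\mathfrak a_i$.

In both cases $\mathfrak a$ contains the semisimple algebra $\mathfrak s_i=[\mathfrak a_i,\mathfrak a_i]$. By Weyl's theorem the affine functions have a complement in $W$ that is invariant under $\bigoplus\mathfrak s_i$. This complement is a line, so after a trivial change every $\mathfrak s_i$ annihilates $\Psi$.

The first case is now impossible. Indeed, $SL$ and $Sp$ are transitive on nonzero vectors, so $\Psi$ would not depend on $p_i$ and its Hessian would be singular.

In the second case regard $p_i$ as an element of $\mathfrak g_1$, and $v_i=\nabla_{p_i}\Psi$ as an element of $\mathfrak g_{-1}$. With $\kappa$ the Killing form,

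$$D_T\Psi=\langle p_i,Tv_i\rangle=\kappa(T,[v_i,p_i]),\qquad T\in\mathfrak a_i. \tag{13}$$

Thus $[v_i,p_i]$ is orthogonal to $\mathfrak s_i$, which means that it is a scalar operator. If it vanished identically, all of $\mathfrak a_i$ would annihilate $\Psi$, and by result 2 the function $\Psi$ would again not depend on $p_i$. So result 3 applies: $E_i$ is a simple Jordan algebra and $f_i$ is a Riccati field.

*Determination of $\Psi$.* By (11a), $\mathfrak s_i=\ker\chi$ preserves $\Delta_i$, and $\mathfrak a_ip_i=E_i$ for invertible $p_i$. The orbits of $\mathfrak s_i$ therefore fill out the level sets of $\Delta_i$ locally. Hence $\Psi$ depends on $p_i$ only through $\Delta_i(p_i)$.

The Euler operators $\theta_i=\langle p_i,\nabla_{p_i}\rangle$, $1\le i\le m$, come from $\mathfrak a$ and commute. They act on the invariants of $\bigoplus\mathfrak s_i$ in $W$. The affine invariants are spanned by the affine functions of $p_0$, of weight $0$, and by the coordinates $p_j$ of the one-dimensional blocks, of weight $\epsilon_j=(\delta_{ij})_i$.

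After a further trivial change, $\Psi$ lies in one generalized weight space, of weight $\lambda$ say. Then each $\theta_i\Psi-\lambda_i\Psi$ is an affine invariant of weight $\lambda$. It is an affine function of $p_0$ if $\lambda=0$, a multiple of $p_j$ if $\lambda=\epsilon_j$ for a one-dimensional block, and zero otherwise. Integration gives, in these three cases,

$$\Psi=\Psi_0(p_0)+\sum_i\ell_i(p_0)\ln\Delta_i(p_i), \tag{14a}$$

$$\Psi=p_j\Big(\Psi_0(p_0)+\sum_i\sigma_i\ln\Delta_i(p_i)\Big), \tag{14b}$$

$$\Psi=\Psi_0(p_0)\prod_i\Delta_i(p_i)^{\sigma_i}, \tag{14c}$$

with affine functions $\ell_i$ and constants $\sigma_i$.

Conversely, each of these functions has $\theta_i\Psi\in W$. By (11a), $D_T\Psi=r_i^{-1}\chi(T)\theta_i\Psi\in W$ for all $T\in\mathfrak{str}(E_i)$. The Jacobians of (12) lie in the structure algebra. So all that remains of (9) is one condition on the constant matrix $A_0=Df_0$:

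$$D_{A_0}\Psi-\nu_0\Psi\ \text{ is affine for some constant }\nu_0. \tag{15}$$

We have proved the following.

**Theorem 1.** *Suppose that (3) leads to a Liénard system and that (A) or (B) holds. Up to trivial changes over $\mathbb C$, $L$ is a sum of Lagrangians in independent variables. Each summand is standard or has the following form.*

- *The space is $E_0\oplus E_1\oplus\dots\oplus E_m$, $m\ge0$, where $E_1,\dots,E_m$ are simple Jordan algebras.*
- *The field $f$ is the direct sum of an affine field on $E_0$, arbitrary functions on the one-dimensional $E_i$, and Riccati fields on the other $E_i$.*
- *The function $\Psi$ is one of (14a)–(14c) and satisfies (15).*

*Conversely, every such sum with invertible Hessian leads to a Liénard system.*

When $f$ has no affine block, $\Psi_0$ and the $\ell_i$ are constants and (15) is empty.

## 3. Case studies: Lagrangians and equations of motion

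Consider first one Jordan block and no affine block. For $\Psi=C\Delta^\sigma$ with $C\sigma\neq0$ we have $v=\sigma\Psi\,p^{-1}$. This is a local diffeomorphism exactly when $r\sigma\ne1$. Then $\Phi=(r\sigma-1)\Psi$, and $\Delta(v)$ is proportional to $\Delta(p)^{r\sigma-1}$. For $\Psi=C\ln\Delta$ we have $v=Cp^{-1}$. Up to constants the Lagrangians are therefore

$$L_s=\Delta(\dot x+f(x))^s\quad(s\ne0,\ 1/r),\qquad L_0=\ln\Delta(\dot x+f(x)), \tag{16}$$

where $\sigma=s/(rs-1)$. By (10), the equation of motion for every $s$, including $s=0$, is

$$\ddot x+(2A-\nu)\dot x+(A-\nu)f=0,\qquad A=Df(x),\quad \nu=\sigma\chi(A). \tag{17}$$

For $n=1$ this reads $\ddot x+(2-\sigma)f'\dot x+(1-\sigma)ff'=0$, and the values $s=-1$ and $s=0$ give (2). Form (14b) adds only the exponential Lagrangian $e^{\alpha(\dot x+f)}$, of a kind considered in [14].

For $n$ one-dimensional blocks, (14c) gives $L=\prod_i(\dot x_i+f_i(x_i))^{s_i}$, with all $s_i\ne0$ and $\sum s_i\ne1$. Its equations are coupled and contain $n$ arbitrary functions:

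$$\ddot x_i+(2f_i'-\nu)\dot x_i+(f_i'-\nu)f_i=0,\qquad \nu=\frac{\sum_js_jf_j'(x_j)}{\sum_js_j-1}.$$

Under (A) with $n\ge2$ there is a single block. It cannot be affine, because one matrix always has an eigenvector. Theorem 1 then takes a simple form.

**Theorem 2.** *Let $n\ge2$ and let $\Phi$ be non-quadratic. If (3) leads to a Liénard system with irreducible damping, then $\mathbb C^n$ is a simple Jordan algebra and, up to trivial changes and a constant factor, $L$ is given by (16) and (12).*

The classification of simple Jordan algebras [10] yields the list below. In it, $S$ and $S'$ are arbitrary square matrices, and $T$ in the first row is a scalar plus a skew matrix.

| $J$ | $n$ | $\Delta(v)$ | $f(x)$ |
|---|---|---|---|
| spin factor ($r=2$) | any $n\ge3$ | $v\cdot v$ | $a+Tx+2(b\cdot x)x-(x\cdot x)b$ |
| symmetric $r\times r$ matrices | $r(r+1)/2$ | $\det v$ | $a+Sx+xS^T+xbx$ |
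| all $r\times r$ matrices | $r^2$ | $\det v$ | $a+Sx+xS'+xbx$ |
| skew $2r\times2r$ matrices | $r(2r-1)$ | $\operatorname{Pf}v$ | $a+Sx+xS^T+xbx$ |
| exceptional algebra ($r=3$) | $27$ | cubic norm | (12) |

In particular, there is no irreducible example with two degrees of freedom. Every algebra in the list does occur. To see this take $f=x^2$. Then $A$ is multiplication by $2x$, so an invariant subspace would be an ideal. Equation (17) becomes the modified Emden equation of $J$,

$$\ddot x+4x\dot x+2x^3=2\sigma(\operatorname{tr}x)(\dot x+x^2). \tag{18}$$

*Alternative Lagrangians.* For $n=1$ put $\tilde f=(1-\sigma)f$. The equation becomes $\ddot x+(f+\tilde f)'\dot x+\frac12(f\tilde f)'=0$, which is symmetric in $f$ and $\tilde f$. Hence $(\dot x+f)^s$ and $(\dot x+\tilde f)^\sigma$ describe the same motion. For $s=-1$ this is the square-root Lagrangian noted in [5]. We now show that generically nothing of this kind happens for $r\ge2$.

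Write (17) as $\ddot x=\Gamma(x,\dot x)$, and let a dot denote differentiation along its flow. Put

$$\mathcal N=-\tfrac12\,\partial\Gamma/\partial\dot x,\qquad \mathcal J=-\partial\Gamma/\partial x-\mathcal N^2-\dot{\mathcal N}.$$

Let $\tilde L(t,x,\dot x)$ be any Lagrangian for (17), and let $g$ be its Hessian in $\dot x$. The Helmholtz conditions [1,15] state that

$$\dot g=g\mathcal N+\mathcal N^Tg,\qquad g\mathcal J\ \text{is symmetric}. \tag{19}$$

By the first of them, if $gM$ is symmetric then so is $g(\dot M+[\mathcal N,M])$.

For (17) we have $\mathcal N=A-\nu/2$, with $A=T+2\{x,b,\cdot\}$ and $\nu=\sigma\chi(T)+2\sigma\langle b,x\rangle$. Therefore

$$-(\partial\Gamma/\partial x)u=2\{2\dot x+f,b,u\}-2\sigma\langle b,u\rangle v+(A-\nu)Au,\qquad \dot{\mathcal N}u=2\{\dot x,b,u\}-\sigma\langle b,\dot x\rangle u.$$

It follows that $\mathcal J$ is a scalar plus $2R(v,b)$, where

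$$R(v,y)u=\{v,y,u\}-\sigma\langle y,u\rangle v. \tag{20}$$

Identity (11b) gives $[A,R(v,y)]=R(Av,y)-R(v,A^Ty)$. Since $\dot v=(\nu-A)v$, we obtain

$$\tfrac{d}{dt}R(v,y)+[\mathcal N,R(v,y)]=\nu R(v,y)+R(v,\dot y-A^Ty).$$

Hence $gR(v,b_j)$ is symmetric for each of the vectors

$$b_0=b,\qquad b_{j+1}=\dot b_j-A^Tb_j, \tag{21}$$

which are polynomials in $(x,v)$.

Assume that $\det(b_0,\dots,b_{n-1})\not\equiv0$. By linearity and continuity, $gR(v,y)$ is then symmetric for every $y\in J$. The same holds with $g$ replaced by the Hessian $h$ of $L_s$. Consequently $K=h^{-1}g$ commutes with every $R(v,y)$.

We claim that $K$ is a scalar. If $\sigma=0$, an element of the structure group carrying $v$ to $e$ conjugates the operators $R(v,y)$ to the multiplications of $J$. These are irreducible, so Schur's lemma applies.

If $\sigma\ne0$, then $K$ commutes with the rank-one operator $1-R(v,v^{-1})=\sigma\langle v^{-1},\cdot\rangle v$. So $Kv=\rho v$ for some scalar $\rho$. It follows that $K$ acts as $\rho$ on all the vectors

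$$R(v,y)v=w-\sigma\langle v^{-1},w\rangle v,\qquad w=\{v,y,v\}.$$

These vectors fill $J$, because $y\mapsto w$ is invertible and $r\sigma\neq1$. This proves the claim.

Thus $g=\rho h$. Both are Hessians, so $h_{ij}\,\partial\rho/\partial\dot x_l=h_{il}\,\partial\rho/\partial\dot x_j$. For $n\ge2$ this forces $\partial\rho/\partial\dot x=0$. Next, (19) gives $\dot\rho=0$, so $\rho$ is constant. The Euler–Lagrange expression of $\tilde L-\rho L_s$ is $(g-\rho h)(\ddot x-\Gamma)\equiv0$, so this difference is a total derivative.

It remains to check the assumption on (21). If $a=0$, the point $x=v=0$ is an equilibrium, and there $b_j=(-T^T)^jb$. So it suffices that $b$ be a cyclic vector of $T^T$. Such pairs exist for every $J$. Indeed, root spaces of $\mathfrak g$ are one-dimensional, so a generic element of a Cartan subalgebra of $\mathfrak g_0$ has distinct eigenvalues on $\mathfrak g_1$. As the determinant is also polynomial in $(a,T,b)$, we arrive at the following result.

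**Theorem 3.** *Let $J$ be simple of rank $r\ge2$, and let $s\ne1/r$. For all $(a,T,b)$ outside a proper algebraic subset, every Lagrangian $\tilde L(t,x,\dot x)$ of (17) is a constant multiple of $L_s$ plus a total derivative. This holds in particular when $a=0$ and $b$ is cyclic for $T^T$. Such a system has no standard Lagrangian, unless $r=2$ and $s=1$, when $L_s$ is itself standard.*

An explicit example on symmetric matrices is $\ln\det(\dot X+SX+XS+XbX)$. Here $S$ is diagonal, the sums $S_{ii}+S_{jj}$ with $i\le j$ are distinct, and $b$ has no zero entry.

Some restriction on $f$ is needed. Write the elements of a spin factor as $x=x_0e+\mathbf x$ with $\operatorname{tr}\mathbf x=0$. Under (18) the vector $\mathbf x$ moves in a plane through the origin. For $n\ge4$ one may therefore add a small multiple of $|\mathbf x\wedge\dot{\mathbf x}|/|\mathbf x|^2$ to $L_s$, as Henneaux and Shepley [16] did for central forces.

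## 4. Solutions of the modified Emden equations

In [5] the scalar equations were treated by factorization [17], followed by variation of parameters. Equation (17) factorizes in every dimension:

$$\Big(\frac d{dt}+A-\nu\Big)(\dot x+f(x))=0. \tag{22}$$

We carry out the second step for (18) on symmetric $r\times r$ matrices, now using ordinary matrix products. With $V=\dot X+X^2$, equation (22) is

$$\dot V+XV+VX=2\sigma(\operatorname{tr}X)V. \tag{23}$$

The particular solutions with $V=0$ are $X=\dot QQ^{-1}$ with $Q$ linear in $t$. For a general solution, define $Q$ by $\dot Q=XQ$ and $Q(0)=1$. Then $V=\ddot QQ^{-1}$ and $\operatorname{tr}X=\frac d{dt}\ln\det Q$. Equation (23) says that $(\det Q)^{-2\sigma}Q^TVQ$ is constant. Every solution is therefore given by

$$X=\dot QQ^{-1},\qquad \ddot Q=(\det Q)^{2\sigma}(Q^T)^{-1}V(0),\qquad Q(0)=1,\quad\dot Q(0)=X(0). \tag{24}$$

For real data with $V(0)$ positive definite, multiplying $Q$ on the right by a constant matrix replaces $V(0)$ by $1$ in the differential equation. It is then the Ovsiannikov–Dyson equation [18] of an ellipsoidal gas cloud without vorticity. The adiabatic index is $\gamma=1-2\sigma$, and $X$ is the velocity gradient. Thus $\ln\det(\dot X+X^2)$ describes the isothermal cloud, and $\det(\dot X+X^2)^{1/6}$ describes the monatomic cloud in three dimensions.

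For $\sigma=0$ and diagonal initial data, (24) separates into the equations $\ddot q_i=c_i/q_i$. Their quadrature gives the inverse error function known from the scalar case [5,19].

The scalar equation of the reciprocal Lagrangian is linearized by (24), since then $\sigma=\frac12$ and $\ddot Q$ is constant. To see what happens in higher rank, take $s=-1$ in any simple Jordan algebra with $r\ge2$. Then $\sigma=1/(r+1)$ and

$$H=\frac C\sigma\,\Delta(p)^\sigma-\langle p,x^2\rangle,\qquad C\ne0. \tag{25}$$

This function is holomorphic on a finite unbranched covering of the set $\Delta(p)\ne0$, which we take as the phase space. We follow the method of Yoshida and of Morales-Ruiz and Ramis [20].

Put $k=2r\sigma=2r/(r+1)$. Hamilton's equations are $\dot x=C\Delta(p)^\sigma p^{-1}-x^2$ and $\dot p=2xp$, with Jordan products. They have the solution

$$p=q^2e,\qquad x=\frac{\dot q}{q}\,e,\qquad \ddot q=Cq^{k-1},\qquad \dot q^2=\frac{2C}k(q^k-1).$$

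For traceless $u\in J$, consider the variation $\delta p=2qy\,u$, $\delta x=\frac{d}{dt}(y/q)\,u$. It satisfies the linearized equation for $p$ identically. Since $\delta\Delta=0$, the linearized equation for $x$ reduces to $\ddot y=-Cq^{k-2}y$. In the variable $z=q^k$ this is the hypergeometric equation

$$2k\,z(z-1)y''+\big[(3k-2)z-2(k-1)\big]y'+y=0. \tag{26}$$

Its exponent differences at $0$, $1$ and $\infty$ are

$$\frac1k,\qquad\frac12,\qquad\frac{\sqrt{k^2-12k+4}}{2k}.$$

Since $\frac43\le k<2$, the first lies in $(\frac12,\frac34]$ and the third is not real.

By Kimura's theorem [21], the Galois group of a hypergeometric equation can have a solvable identity component in only three cases: a signed sum of the differences is an odd integer, two of them lie in $\frac12+\mathbb Z$, or all three are rational. None of these occurs here. Our algebraic changes of variable do not affect the identity component.

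The remaining variation, along $e$, obeys $\ddot y=(k-1)Cq^{k-2}y$, which is also hypergeometric in $z$. So the full variational equation has only regular singular points. In this situation the Morales-Ruiz–Ramis theorem says that $n$ independent meromorphic first integrals in involution would force an abelian identity component. This proves our last result.

**Theorem 4.** *For every simple Jordan algebra of rank $r\ge2$, the Hamiltonian system of the reciprocal Lagrangian $1/\Delta(\dot x+x^2)$ is not Liouville integrable with meromorphic first integrals.*

## 5. Concluding remarks

The reciprocal and logarithmic Lagrangians of [5] are the rank-one members of the family (16). For irreducible damping in two or more degrees of freedom, that family contains every non-standard deformation (3) that gives a Liénard system. In one dimension a non-standard Lagrangian is one choice among many. By Theorem 3, in higher rank it is generically the only variational description of its system. On the other hand, Theorem 4 shows that the integrability of the scalar equations need not survive.

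Theorem 1 is a classification over $\mathbb C$, and we have not enumerated the real forms. The complete reducibility in (B) cannot simply be omitted. For example, let $\Theta',\Theta''>0$ and $\varphi''\neq0$. The strictly convex Lagrangian $\Theta(\dot x_1+\varphi(x_2)+\frac12\dot x_2^2)$ has the form (3) and gives the Liénard system

$$\ddot x_1+2\varphi'(x_2)\dot x_2=0,\qquad \ddot x_2=\varphi'(x_2),$$

but it is not on our list. We leave the classification of such triangular systems open.
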